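# Smooth local isometric embedding of 3-manifolds in ℝ⁶ at higher-order zeros of the curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth Riemannian 3-manifold is known to embed smoothly and isometrically in $\mathbb R^6$ near any point where the curvature tensor $R$ or its first derivative is nonzero. We treat points where both vanish. An embedding exists whenever $\nabla^2R$ is not of the form $\tau\otimes\tau\otimes S$. We also obtain embeddings at zeros of every finite order, under an open condition on one sectional curvature.

## 1. Introduction

Does a neighbourhood of a point $o$ in a smooth Riemannian $n$-manifold embed smoothly and isometrically in $\mathbb R^{n(n+1)/2}$? Recent preprints give a counterexample for $n=2$ [O1] and an affirmative answer for $n=4$ [L]. Dimensions $n\ge5$ are treated in [YW], as cited in [L]. For $n=3$, an embedding is known to exist in the following cases:

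- The Einstein tensor has rank at least two at $o$ (Bryant–Griffiths–Yang [BGY]).
- $R(o)\neq0$ (Nakamura–Maeda [NM], Goodman–Yang [GY]). Chen, Clelland, Slemrod, Wang and Yang [CCSWY] gave a simpler proof.
- $R(o)=0$ and $\nabla R(o)\ne0$ (Poole [P]).

To my knowledge, Poole's is the best previous result in dimension three.

Suppose that $R$ vanishes at $o$ to finite order $m$. Let $R^{(m)}(x)$ be its leading Taylor polynomial in normal coordinates, which is homogeneous of degree $m$. For a plane $\Pi$ in the tangent space $T_o$, with orthonormal basis $X_1,X_2$, put
$$K_\Pi(x)=R^{(m)}(x)(X_1,X_2,X_1,X_2).$$
Call a homogeneous polynomial *definite* if it has no real zero other than possibly the origin.

**Theorem.** *Let $g$ be a smooth Riemannian metric on a 3-manifold whose curvature vanishes at $o$ to order exactly $m$. A neighbourhood of $o$ has a $C^\infty$ isometric embedding in $\mathbb R^6$ in each of the following cases.*

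**(A)** *$m=2$, and $\nabla^2R(o)$ is not of the form $\tau\otimes\tau\otimes S$, with $\tau$ a covector and $S$ an algebraic curvature tensor.*

**(B)** *$m$ is even, and $K_\Pi$ is definite for some plane $\Pi$.*

**(C)** *$m$ is odd, and $\partial_XK_\Pi$ is definite for some plane $\Pi$ and some $X\in\Pi$.*

The cases $m\ge2$ are new. For $m=0$, condition (B) always holds and the statement is that of [NM, CCSWY], so we assume $m\ge1$. For $m=1$, condition (C) always holds (§2), and we recover Poole's theorem.

For every $m$, the theorem covers a nonempty open set of leading terms. Indeed, if $f$ is homogeneous of degree $m+2$, the metric $dx_1^2+(1+2f)dx_2^2+dx_3^2$ has $K_{\ker dx_3}=-\partial_1^2f$, which is arbitrary. Case (B) includes all metrics whose sectional curvatures are comparable to $\operatorname{dist}(o,\cdot)^m$, or to its negative. Case (A) raises the codimension of the set of uncovered curvature jets from $6+15=21$ to $6+15+22=43$. The problem for arbitrary smooth 3-dimensional metrics is not settled here.

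**Method and credit.** At a zero of the curvature, the linearized equation has three double characteristic directions. We choose the second fundamental form so that an a priori estimate holds near each of them. The loss of derivatives in this estimate is a small fraction of the Sobolev order, which a Newton iteration can tolerate, as in [ŁZ].

The reduction to a $3\times3$ system follows [BGY, CCSWY]. Case (A) combines iterated commutation, as in [HMV], with the bracket of defining functions of invariant manifolds, as in [D]. Case (B) uses a weight of the type used by Oleinik and Nishitani for weakly hyperbolic equations. Case (C) uses Hörmander's pseudoconvexity. Raising the accuracy of the iteration in successive blocks is also used in [O2].

There is no summation convention. Indices $i,j,l$ appearing together in §§2–3 are a permutation of $1,2,3$.

## 2. Choice of a basis

In linear coordinates on $T_o$, put
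$$G^{ab}(x)=-\tfrac14\sum_{c,d,e,f}\epsilon^{acd}\epsilon^{bef}R^{(m)}_{cdef}(x),\qquad\text{so that}\qquad G^{ij}=R^{(m)}_{iljl}.$$
Up to a positive factor, $G$ transforms as a symmetric contravariant tensor. The second Bianchi identity gives $\sum_a\partial_aG^{ab}=0$. For a covector $\omega\neq0$, the polynomial $G(x)(\omega,\omega)$ is a nonzero constant multiple of $K_{\ker\omega}(x)$.

As a polynomial in $(x,\omega)$, $G(x)(\omega,\omega)$ is annihilated by $\sum_a\partial_{x_a}\partial_{\omega_a}$. That is, it is harmonic for the quadratic form $x\cdot\omega$. A nonzero harmonic polynomial is not divisible by the quadratic form. Hence **$G$ is determined by the class $F$ of $G(x)(\omega,\omega)$ in**
$$\mathcal R=\mathbb R[x,\omega]/(x\cdot\omega).$$
In particular $F\ne0$, which for $m=1$ is condition (C).

Call a binary form $\alpha s^2+2\beta st+\gamma t^2$ *good* if
$$\alpha\gamma<0,\qquad\text{or}\qquad\alpha\gamma>\beta^2,\qquad\text{or}\qquad\beta<0.$$

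**Lemma 1.** *There is a basis of $T_o$, not necessarily orthonormal, such that for all $i\ne j$:*

- *in case (A), the restriction of $G^{ij}$ to the $(x_i,x_j)$-plane is good;*
- *in case (B), $G^{ij}$ is definite;*
- *in case (C), $\partial_iG^{ij}$ is definite.*

*Proof.* Let $f_1,f_2$ be a basis of $\ker\omega$, let $f_3=-f_1-f_2$, and choose $f_0$ with $\omega(f_0)=1$. The basis $e_i=f_i+\varepsilon f_0$ has a dual basis satisfying $3\varepsilon\omega_i\to\omega$ as $\varepsilon\to0$. Thus
$$9\varepsilon^2G(\omega_i,\omega_j)\to G(\omega,\omega),\qquad e_i\to f_i .\tag{1}$$
Taking $\ker\omega=\Pi$ proves (B). Taking also $f_1,f_2$ close to $X$ proves (C).

In case (A), let $q_\omega$ be the restriction of $G(\omega,\omega)$ to $\ker\omega$. If some $q_\omega$ is definite, (1) gives $\alpha\gamma>\beta^2$ for all pairs. If some $q_\omega$ is $s^2-t^2$ in suitable coordinates, take $f_1=(0,-2)$, $f_2=(2,1)$, $f_3=(-2,1)$. Then $\alpha\gamma<0$ for the pairs 12 and 13, and $\beta<0$ for the pair 23.

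Suppose now that every $q_\omega$ is degenerate. The ring $\mathcal R$ is factorial by Nagata's criterion, since $x_1$ is prime and $\mathcal R[x_1^{-1}]$ is a localized polynomial ring. Over the field $\mathbb R(\omega)$, $F$ is a binary quadratic form of discriminant zero. Hence $F=f(\omega)h^2$, where $h$ is prime in $\mathcal R$ and has bidegree $(1,0)$ or $(1,1)$.

The set of tensors $G$ admitting a good basis is open, and is invariant under linear changes of coordinates and positive scaling. So it suffices to find a good basis for some limit of rescaled transforms of $G$.

*Bidegree $(1,0)$.* Here $F=\tau(x)^2\Theta(\omega,\omega)$. Put $Y=\Theta\tau$. The divergence-free tensor with this class is
$$G^{ab}=\tau(x)^2\Theta^{ab}-\tfrac25\tau(x)(x_aY_b+x_bY_a)+\tfrac1{10}\tau(Y)x_ax_b .$$
Hypothesis (A) gives $Y\ne0$. Contracting $\ker\tau$ and rescaling, we reach one of two limits:

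- $\Theta=\pm Y\otimes Y$ with $\tau(Y)=1$;
- $\Theta=Z\otimes Y+Y\otimes Z$ with $\tau(Z)=1$, $\tau(Y)=0$ and $Y\neq0$.

For each type, all choices of the vectors and of $\tau$ are linearly equivalent. Take $\tau=(1,1,1)$. The restriction of $10G^{ij}$ then has coefficients
$$\alpha=10\Theta^{ij}-4Y_j,\qquad\gamma=10\Theta^{ij}-4Y_i,\qquad\beta=\tfrac12(\alpha+\gamma+\tau(Y)),$$
where $Y=\Theta\tau$.

For the second type, $Y=(1,-1,0)$ and $Z=\frac13(1,1,1)$ give $\alpha\gamma<0$ for all pairs. For $\Theta=Y\otimes Y$, both $Y=\frac15(1,5,-1)$ and $Y=\frac15(3,1,1)$ give $\alpha\gamma<0$ for the pairs 12 and 13. For the pair 23 they give $\beta=-\frac{31}{10}$ and $\beta=\frac1{10}$ respectively. So the first choice works for $G$ and the second for $-G$.

*Bidegree $(1,1)$.* Here $F=\pm\omega(Tx)^2$ with $\operatorname{tr}T=0$, and
$$\pm G^{ab}=(Tx)_a(Tx)_b-\tfrac15\big(x_a(T^2x)_b+x_b(T^2x)_a\big)+\tfrac1{20}\operatorname{tr}(T^2)x_ax_b .$$
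Since $h$ is prime, $T$ is not a scalar plus a matrix of rank at most one. Therefore $T$ is conjugate to a companion matrix, and rescaled conjugates of $T$ tend to a nilpotent matrix of rank two. Every such matrix is conjugate to
$$T=\begin{pmatrix}4&-1&-6\\-10&0&10\\6&1&-4\end{pmatrix},\qquad\text{for which}\qquad T^2=10\begin{pmatrix}-1&-1&-1\\2&2&2\\-1&-1&-1\end{pmatrix}.$$
For this matrix the three restrictions are, up to a common sign,
$$-44x_1^2+8x_1x_2+2x_2^2,\qquad26x_1^2-48x_1x_3+26x_3^2,\qquad2x_2^2+8x_2x_3-44x_3^2 .$$
These forms and their negatives are good. ∎

From now on we use exponential coordinates for this basis, so that $g=g(0)+O(|x|^3)$. For $m=2$, case (B) is contained in case (A). In case (B) we therefore assume $m\ge4$.

## 3. The linearized equation

Write $\gamma(u)=du\cdot du$ for the induced metric.

**Lemma 2.** *There is $u_0\in C_c^\infty(\mathbb R^3;\mathbb R^6)$ such that $\gamma(u_0)-g$ vanishes to infinite order at $0$, and whose second fundamental form at $0$ is $\mathrm{II}(\partial_a,\partial_b)=\delta_{ab}\mathbf n_a$ with orthonormal $\mathbf n_a$. The map from $(m+2)$-jets of $u$ at $0$ to $(m+1)$-jets of $\gamma(u)$ is a submersion at $u_0$.*

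*Proof.* Let $E:(\mathbb R^3,g(0))\to\mathbb R^3$ be a linear isometry. Write $u=(Ex+Z,W)$ and $z_a=Z\cdot E\partial_a$. The choice $W_a=x_a^2/2$, $z_a=-x_a^3/6$ gives $\gamma(u)-g=O(|x|^3)$.

Homogeneous variations $\dot z,\dot W$ of degrees $r+1$ and $r$ produce a first variation of the metric whose lowest part has degree $r$. This part is
$$\partial_av_b+\partial_bv_a-2\delta_{ab}\dot W_a,\qquad\text{where } v_a=\dot z_a+x_a\dot W_a .$$
It can be prescribed arbitrarily. The three off-diagonal equations have determinant $2\partial_1\partial_2\partial_3$, which is surjective on homogeneous polynomials, so Cramer's rule solves them for $v$. The diagonal equations then determine $\dot W$.

This proves the submersion statement. For $r\ge3$ the terms quadratic in the variation have degree greater than $r$. Induction on $r$ and Borel's lemma give $u_0$. ∎

Call a smooth map $u$ **admissible** if
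$$\|u-u_0\|_{C^{k_0}}<\eta,\qquad\gamma(u)-g=O(|x|^{m+2}).$$
We work on a small ball $U$ about $0$ and on its double $2U$. We shall shrink $U$ and $\eta$, and increase $k_0$, finitely many times. All estimates are uniform over admissible $u$.

Near $0$ there are a frame $e_a=\partial_a+\sum_{b\ne a}t_{ab}\partial_b$ and small functions $\sigma_l$ such that
$$\mathrm{II}(e_i,e_j)=\sigma_l\mathbf n_l,\qquad\mathbf n_l:=\mathrm{II}(e_l,e_l).\tag{2}$$
Both depend smoothly on the 2-jet of $u$. This follows from the implicit function theorem: at the 2-jet of $u_0$ at $0$, the linearization of these nine equations in $(t,\sigma)$ is $t_{ji}\mathbf n_i+t_{ij}\mathbf n_j-\sigma_l\mathbf n_l$, which is invertible.

The Gauss equation gives
$$R_{\gamma(u)}(e_i,e_l,e_j,e_l)=\sigma_l|\mathbf n_l|^2-\sigma_i\sigma_j\,\mathbf n_i\cdot\mathbf n_j .$$
Hence $\sigma_l=O(|x|^m)$. Its Taylor polynomial of degree $m$ equals $G^{ij}$ when $u=u_0$, and is close to $G^{ij}$ for admissible $u$.

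Write $\nabla_{e_a}e_b=\sum_c\Gamma_{ab}^ce_c$ for the connection of $\gamma(u)$. By (2),
$$(\nabla_{e_l}\mathrm{II})(e_i,e_j)=-\Gamma_{li}^j\mathbf n_j-\Gamma_{lj}^i\mathbf n_i+O(|x|^{m-1}).$$
By the Codazzi equation the left side is symmetric in $i,j,l$. Its $\mathbf n_l$-component is therefore $O(|x|^{m-1})$ for every $l$, and so
$$\Gamma_{ij}^l=O(|x|^{m-1}).\tag{3}$$

For a variation $V$ of $u$, put $v=V\cdot du$. In the frame $e_a$, the equation $\gamma'(u)V=h$ reads
$$\nabla_av_b+\nabla_bv_a-2V\cdot\mathrm{II}(e_a,e_b)=h_{ab}.$$
This is equivalent to
$$V\cdot\mathbf n_l=\nabla_lv_l-\tfrac12h_{ll},\qquad(Lv)_l:=\nabla_iv_j+\nabla_jv_i-2\sigma_l\nabla_lv_l=h_{ij}-\sigma_lh_{ll}.\tag{4}$$
So it suffices to solve the $3\times3$ system for $v$.

Put $y_a=\langle\xi,e_a\rangle$ and $\Sigma_l=\{y_i=y_j=0\}$. We use the convention $H_ab=\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. By (3),
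$$\{y_i,y_j\}=O(|x|^{m-1}|\xi|)\quad\text{on }\Sigma_l.\tag{5}$$

**Lemma 3.** *There is a second-order differential operator $\mathcal C$ such that $Q=\mathcal CL^*$ has Weyl symbol $qI+q_2+(\text{terms of degree}\le1)$, where*
$$q=(2-8\sigma_1\sigma_2\sigma_3)y_1y_2y_3+2\sum_l\sigma_ly_l^3,\qquad q_2=O(|x|^{m-1}|\xi|^2)\ \text{ on each }\Sigma_l.$$
*The coefficients of $\mathcal C$ and $Q$ are smooth functions of the 6-jet of $u$.*

*Proof.* The Weyl symbol of $iL^*$ is $P+P'(x)$, where
$$P=\begin{pmatrix}-2\sigma_1y_1&y_3&y_2\\y_3&-2\sigma_2y_2&y_1\\y_2&y_1&-2\sigma_3y_3\end{pmatrix}.$$
By (3), the diagonal of $P'$ is $O(|x|^{m-1})$. Let $\mathcal C$ have Weyl symbol $i\big(\operatorname{adj}P+\sum_ly_lC_l(x)\big)$. Then $q=\det P$ and
$$q_2=(\operatorname{adj}P)P'+\tfrac1{2i}\{\operatorname{adj}P,P\}+\sum_ly_lC_lP.$$

Modulo the permitted error we may set $\sigma=0$. Then $\operatorname{adj}P$ has diagonal entries $-y_a^2$ and off-diagonal entries $y_ay_b$. On $\Sigma_3$, the third column of the first term is $O(|x|^{m-1}|\xi|^2)$, and the third columns of the other two terms vanish. The upper left $2\times2$ block of $P$ is invertible on $\Sigma_3$, so $C_3$ can be chosen to cancel the first two columns of $q_2$ there. Choose $C_1$ and $C_2$ in the same way. ∎

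We cut off all coefficients outside a fixed neighbourhood of $0$.

## 4. The microlocal estimate

Let $\|\cdot\|_a$ be the norm of $H^a(\mathbb R^3)$, and write $\|\cdot\|=\|\cdot\|_0$. For integers $d,s\ge0$ and for $\theta\ge1$, put
$$w(\xi)=\langle\xi\rangle^d\langle\xi/\theta\rangle^{-s},\qquad n=d+s.$$
Then $|\partial_\xi\log w|\le n/|\xi|$. We also write $w$ for $w(D)$.

In this section, constants in $\lesssim$ may depend on $n$, but not on $u$, $\theta$ or the test function. Constants written $C$ or $c$ are also independent of $n$.

### 4.1 Calculus

We use the Weyl calculus [H, §§18.5–18.6] for the metric $\langle\xi\rangle^{2/3}|dx|^2+\langle\xi\rangle^{-9/5}|d\xi|^2$. Its symbol classes are written $S(M)$ and $S^r=S(\langle\xi\rangle^r)$. Each term of the composition expansion gains
$$\rho=17/30>1/2$$
orders. The function $w$ is a weight for this calculus, uniformly in $\theta$. We use two standard lower bounds.

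- *Sharp Gårding inequality.* If $a\in S^r$ is a nonnegative Hermitian matrix, then $\langle a^{\rm w}f,f\rangle\gtrsim-\|f\|^2_{(r-\rho)/2}$.
- *Fefferman–Phong inequality.* A nonnegative scalar symbol in $S^2_{1,0}$ defines an operator bounded below on $L^2$. The bound depends on only finitely many derivatives of the symbol.

Fix $\ell\ge100$ exceeding this number of derivatives by at least two.

Our symbols have only finitely many uniformly bounded derivatives, so we apply the usual symbol smoothing. Let $a$ be homogeneous of degree $r$ in $\xi$ and bounded in $C^\ell(\mathbb R^3\times S^2)$. On each dyadic shell $|\xi|\sim\lambda$, mollify $a$ at scale $\lambda^{-1/10}$ in the variables $(x,\xi/\lambda)$, using a kernel whose moments of orders $1,\dots,\ell$ vanish. This gives a smooth symbol $a^\sharp$.

Put $j=|\alpha|+|\beta|$. For $|\xi|\geq1$, a constant times
$$|\xi|^{r-|\alpha|+(j-\ell)/10}$$
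bounds $\partial_\xi^\alpha\partial_x^\beta(a^\sharp-a)$ when $j\le\ell$, and bounds $\partial_\xi^\alpha\partial_x^\beta a^\sharp$ when $j>\ell$. Write $\operatorname{Op}(a)=(a^\sharp)^{\rm w}$. Leibniz' rule and the composition expansion give two rules.

- A polynomial identity between such symbols and their first derivatives persists after smoothing, up to a symbol nine orders lower.
- If $a,b$ have degrees $r,r'$, then $\operatorname{Op}(a)\operatorname{Op}(b)$ has symbol $a^\sharp b^\sharp+\frac1{2i}\{a^\sharp,b^\sharp\}$ modulo $S^{r+r'-2}$.

For symbols polynomial in $\xi$, we smooth each coefficient $a(x)$ by $\vartheta(\langle\xi\rangle^{-1/10}D_x)$ instead, where $\vartheta\in C_c^\infty$ is even and equals $1$ near $0$. The same bounds hold. Let $Q^\sharp$ be the resulting smoothing of $Q$.

On the support of the Fourier kernel of $Q-Q^\sharp$, both frequencies are $O(\langle\zeta\rangle^{10})$, where $\zeta$ is their difference. Peetre's and Young's inequalities therefore give
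$$\|w(Q-Q^\sharp)\psi\|_N\lesssim\|w\psi\|\sum_a\int|\hat a(\zeta)|\langle\zeta\rangle^{10(N+3)+d}\langle\zeta/\theta\rangle^s\,d\zeta,\tag{6}$$
where $a$ runs over the coefficients of $Q$.

**Proposition 4.** *There are $U,\eta,k_0,N_0$ and $\kappa>0$, independent of $d$ and $s$, with the following property. Put $N'=N_0+\lceil n/500\rceil$ and $N=2N'+2$. Then, for all $\psi\in C_c^\infty(U;\mathbb C^3)$,*
$$\|w\psi\|_\kappa\lesssim\mathcal E:=\|wQ^\sharp\psi\|_N+\|w\psi\|.\tag{7}$$

The rest of §4 proves this. Put $\phi=w\psi$.

If $\chi(x)=1$ on $U$, then $\phi=(w\chi w^{-1})\phi$. So an operator whose symbol vanishes over $2U$, or for large $|\xi|$, contributes only $O(\|\phi\|)$ in every Sobolev norm. The same holds after a conic cutoff, for symbols vanishing near its support. We call such terms *negligible*. Thus symbols need to be defined, and to satisfy inequalities, only over $2U$, for large $|\xi|$, and in the cone under consideration.

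### 4.2 A commutation lemma

Put $p=q/|\xi|^2$.

**Lemma 5.** *Let $a=(a_1,\dots,a_J)$ be a real vector and $\mu$ a real matrix, both homogeneous of degree $0$ and uniformly bounded in $C^\ell$. Suppose that over $2U$, for one choice of sign,*
$$H_pa=\pm\mu a,\qquad\tfrac12(\mu+\mu^T)\ge c+301|\partial_xp|/|\xi|,\qquad c>0.\tag{8}$$
*Put $A_i=\operatorname{Op}(|\xi|^\rho a_i)$, and let $\Phi_j$ be the vector of all $A_{i_1}\cdots A_{i_j}\phi$. If $N_0$ is large, then $\|\Phi_j\|\lesssim\mathcal E$ for $j\le N$.*

*Proof.* The symbol $|\xi|^\rho a$ satisfies (8) with a modified $\mu$, and with $300$ in place of $301$.

The operator $\mathcal P=\langle D\rangle^{-2}wQ^\sharp w^{-1}$ has symbol $p^\sharp I+b$. Here $b\in S^0$, and $|b|\le C+n|\partial_xp|/|\xi|$ for large $|\xi|$. Up to negligible terms and operators of order $0$,
$$i[\mathcal P,A]=\pm\operatorname{Op}(\mu)A.$$
The commutator of $A_i$ with an operator of order $0$ again has order $0$. Commuting $N$ times therefore gives
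$$\big\|(\mathcal P\pm i\operatorname{Op}(\mu_N))\Phi_N\big\|\lesssim\mathcal E+\sum_{j<N}\|\Phi_j\|,$$
where $\mu_N$ is the sum of the actions of $\mu$ on the $N$ indices.

Since $300N\ge n$, the symmetric part of $\mu_N$ exceeds $|b|+2$ once $N_0$ is large. Pair with $\Phi_N$ and take the imaginary part. The symmetric operator $\operatorname{Op}(p)$ drops out. The error in Gårding's inequality is
$$\|\Phi_N\|_{-\rho/2}^2\lesssim\|\Phi_N\|\,\|\Phi_{N-1}\|.$$
Hence $\|\Phi_N\|\lesssim\mathcal E+\sum_{j<N}\|\Phi_j\|$.

The $A_i$ are symmetric, so $\|\Phi_j\|^2\lesssim\|\Phi_{j-1}\|\|\Phi_{j+1}\|$. For $j<N$ and any $\delta>0$, this gives $\|\Phi_j\|\le\delta\|\Phi_N\|+C_{\delta,N}\|\phi\|$. Absorbing these terms proves the lemma. ∎

### 4.3 Away from the double characteristics

Let $p_0$ be the symbol $p$ for $u=u_0$, so that $p_0(0,\xi)=2\xi_1\xi_2\xi_3/|\xi|^2$. Its $\xi$-gradient vanishes only in the six directions $\pm dx_l$. Let $\Gamma_\varepsilon$ be the conic $\varepsilon$-neighbourhood of these directions. We fix a small $\varepsilon$ first (see §4.4), and then shrink $U$ and $\eta$.

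The function $z=x\cdot\partial_\xi p_0(0,\xi)$ satisfies $H_pz\ge c>0$ outside $\Gamma_{\varepsilon/2}$, for small $x$. So a trajectory of $H_p$ starting over $2U$ outside $\Gamma_\varepsilon$ meets $\{z=0\}$ transversally in time $O(|x|)$. Its direction $\pi(x,\xi)\in S^2$ at that time is a first integral, and $\pi=\xi/|\xi|+O(|x|)$.

Compose $\pi$ with a cutoff equal to $1$ on $\Gamma_{2\varepsilon}$ and to $0$ outside $\Gamma_{3\varepsilon}$, and extend the result by $1$ on $\Gamma_\varepsilon$. We obtain a function $\chi_*$, uniformly bounded in $C^\ell$, such that
$$H_p\chi_*=0,\qquad\chi_*=1\text{ on }\Gamma_\varepsilon,\qquad\chi_*=0\text{ outside }\Gamma_{4\varepsilon}.$$

For a large constant $C$, the function $a=(1-\chi_*)e^{Cz}$ satisfies (8). Indeed, take $\mu=CH_pz$ outside $\Gamma_\varepsilon$, and extend $\mu$ with the same lower bound to $\Gamma_\varepsilon$, where $a=0$. This $a$ is elliptic outside $\Gamma_{4\varepsilon}$, and $\rho N\ge N'+1$. So Lemma 5 gives
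$$\|\chi_0(D)\phi\|_{N'+1}\lesssim\mathcal E\tag{9}$$
for every conic cutoff $\chi_0$ supported outside $\overline{\Gamma}_{4\varepsilon}$.

The six remaining directions are treated alike, so consider $dx_3$. Let $\chi(\xi)$ equal $1$ on the corresponding component of $\Gamma_{5\varepsilon}$, for large $|\xi|$, and be supported in the corresponding component of $\Gamma_{6\varepsilon}$. It remains to prove
$$\|\chi(D)\phi\|_\kappa\lesssim\mathcal E.\tag{10}$$

### 4.4 Case (A)

Take $u=u_0$ first. At $(0,dx_3)$ we have $dp=0$ and, by (5), $\{y_1,y_2\}=0$. Up to a constant factor, the linearized Hamilton equations include
$$\dot x_1=y_2,\quad\dot x_2=y_1,\quad\dot x_3=0,\quad\dot y_1=-\partial_1G^{12},\quad\dot y_2=-\partial_2G^{12}.$$
Their eigenvalues include the roots of $\lambda^2=-2(\beta\pm\sqrt{\alpha\gamma})$, where $\alpha,\beta,\gamma$ are the coefficients of the good form in Lemma 1. Each of the three alternatives in the definition of "good" gives a root with $\operatorname{Re}\lambda\ne0$.

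Let $\mathcal Z$ be the projection of $H_p$ to $\mathbb R^3\times S^2$. Choose coordinates $(z',z'')$ centred at $(0,dx_3)$ in which its linearization for $u_0$ is $\operatorname{diag}(F',F'')$, with
$$\operatorname{Re}\operatorname{spec}F'\le0,\qquad\tfrac12(F''+F''^T)\ge\lambda_0>0.$$
Magnify a small neighbourhood, cut off the nonlinear terms, and then decrease $\eta$. For every admissible $u$ we may then write
$$\mathcal Z=(F'z'+f',\,F''z''+f''),$$
with $\delta=\|(f',f'')\|_{C^{\ell+3}}$ as small as we like.

We construct an invariant graph by the Lyapunov–Perron method. For $\|h\|_{C^{\ell+3}}\le1$, let $\varphi_t$ be the flow of $F'z'+f'(z',h(z'))$, and put
$$\mathcal Th=-\int_0^\infty e^{-tF''}f''(\varphi_t,h\circ\varphi_t)\,dt.$$
For small $\delta$, Gronwall's inequality bounds the derivatives of $\varphi_t$ of orders $1,\dots,\ell+3$ by $Ce^{\lambda_0t/2}$. It gives the same bound for the Lipschitz dependence of $\varphi_t$ on $h\in C^0$. Thus $\|\mathcal Th\|_{C^{\ell+3}}\le C\delta$, and $\mathcal T$ is a contraction in $C^0$. Its iterates converge to a fixed point with $\|h\|_{C^{\ell+2}}\le C\delta$, and the graph of $h$ is invariant.

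Consequently $a^+=z''-h(z')$ satisfies $H_pa^+=\mu^+a^+$ with $\mu^+=F''+O(\delta)$. Reversing time gives $a^-$ with $H_pa^-=-\mu^-a^-$, where $\mu^-$ also has positive definite symmetric part.

In the unmagnified coordinates the functions $a^\pm$ are small. Their differentials are close to bases of the two spaces of covectors belonging to the eigenvalues with $\pm\operatorname{Re}\lambda>0$. For a linear Hamiltonian field, the Poisson bracket pairs these spaces nondegenerately. Hence, for some components, the bracket
$$\{|\xi|^\rho a_i^+,|\xi|^\rho a_j^-\}$$
is uniformly elliptic of order $2\rho-1=2/15$ near $(0,dx_3)$.

Choose $\varepsilon$, $U$ and $\eta$ so small that all this holds over $2U$ on our component of $\Gamma_{7\varepsilon}$, and that $\mu^\pm$ satisfy the inequality in (8) there. The latter is possible because $dp_0(0,dx_3)=0$.

Lemma 5 now applies to $\chi_*a^\pm$, extended by zero. Outside their support we interpolate $\mu^\pm$ with a large multiple of the identity. Gårding's inequality gives
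$$\|\chi\phi\|_{1/15}^2\lesssim|\langle[A_i^+,A_j^-]\chi\phi,\chi\phi\rangle|+\|\phi\|^2\lesssim\|A_i^+\chi\phi\|\,\|A_j^-\chi\phi\|+\|\phi\|^2\lesssim\mathcal E^2 .$$
This proves (10) in case (A).

### 4.5 A reduction for cases (B) and (C)

Put $e=(2y_3)^{-1}$ and
$$q_0=eq=(1-4\sigma_1\sigma_2\sigma_3)y_1y_2+\sigma_3y_3^2+(\sigma_1y_1^3+\sigma_2y_2^3)/y_3.$$

Call a symbol of degree one *subordinate* if it is $O(|x|^{m-1}|\xi|)$ on $\Sigma_3$. By Taylor's formula, such a symbol is a combination of $y_1$, $y_2$ and the $x^\alpha|\xi|$ with $|\alpha|=m-1$, with coefficients of degree zero. The symbols $eq_2$, $\{e,q\}$, $\{y_1,y_2\}$ and $\partial_xq_0/|\xi|$ are all subordinate. Therefore
$$\operatorname{Op}(e)Q^\sharp=\operatorname{Op}(q_0)+\operatorname{Op}(\text{subordinate})+(\text{order }0).\tag{11}$$

Put $\psi'=\chi(D)\psi$ and $f=\operatorname{Op}(e)Q^\sharp\psi'$. The commutator $[Q^\sharp,\chi]$ has order two and is microsupported where (9) applies. Thus
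$$\|wf\|_{N'}\lesssim\mathcal E.\tag{12}$$

### 4.6 Case (C)

Write $H=H_{q_0}$ and $y'=(y_1,y_2)$. On $|\xi|=1$, using (5), we have
$$Hx=y_2e_1+y_1e_2+O(|x|^m),$$
$$H^2x=-y_3^2\big((e_2\sigma_3)e_1+(e_1\sigma_3)e_2\big)+O\big(|y'|^2+|y'||x|^{m-1}+|x|^m\big).$$
By Lemma 1, for a suitable sign and for small $U$ and $\eta$,
$$\pm H^2x_2\ge c|x|^{m-1}-C|y'|^2,\qquad H^2|x|^2\ge c|y'|^2-C|x|^m.$$
Take $t=\pm x_2+C_1|x|^2$ with $C_1$ large, and shrink $U$. Then
$$H^2t\ge c\big(|y'|^2+|x|^{m-1}|\xi|^2\big).\tag{13}$$

Put $j=(m-1)/2$, $T=\operatorname{Op}(Ht)$ and $\Phi=e^{Kt}w\psi'$, with $K$ to be chosen. Define
$$\|\Phi\|_*=\|\operatorname{Op}(y_1)\Phi\|+\|\operatorname{Op}(y_2)\Phi\|+\sum_{|\alpha|=j}\|x^\alpha\nabla\Phi\|+\|\Phi\|.$$
This norm controls operators with subordinate symbols. Conjugating (11) by $e^{Kt}w$ and using (12) gives
$$\|(\operatorname{Op}(q_0)+iKT)\Phi\|\le C_n\|\Phi\|_*+C_{n,K}\mathcal E,$$
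where $C_n$ is independent of $K$.

On the other hand, (13) and the Fefferman–Phong inequality give
$$\begin{aligned}\operatorname{Im}\langle(\operatorname{Op}(q_0)+iKT)\Phi,T\Phi\rangle&=K\|T\Phi\|^2+\tfrac12\langle i[\operatorname{Op}(q_0),T]\Phi,\Phi\rangle\\&\ge K\|T\Phi\|^2+c\|\Phi\|_*^2-C_{n,K}\|\phi\|^2.\end{aligned}$$
Taking $K$ large in terms of $n$, we obtain $\|\Phi\|_*\lesssim\mathcal E$.

Finally, straighten the vector field $e_1$ and take the Fourier transform in the two transverse variables. For functions on $\mathbb R$, scaling gives
$$|\lambda|^{2/(j+1)}\|v\|^2\lesssim\|v'\|^2+\lambda^2\|x^jv\|^2.$$
It follows that $\|\Phi\|_{1/(j+1)}\lesssim\|\Phi\|_*+\|\phi\|$. This proves (10) in case (C).

### 4.7 Case (B)

Here $m\ge4$, and $\sigma_3$ has one sign and satisfies $|\sigma_3|\asymp|x|^m$. Let $\Delta$ be the root near $1$ of
$$\Delta+\sigma_1\sigma_2y_1y_2/(y_3^2\Delta)=1-4\sigma_1\sigma_2\sigma_3 .$$
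Then
$$q_0=\big(\Delta y_1+\sigma_2y_2^2/y_3\big)\big(y_2+\sigma_1y_1^2/(\Delta y_3)\big)+\sigma_3y_3^2 .$$
For the appropriate sign we can thus write
$$\pm q_0=a_1a_2-|\sigma_3|y_3^2,\qquad a_1=y_1+O(|x|^m|\xi|),\quad a_2=\pm y_2+O(|x|^m|\xi|).$$
The functions $a_1,a_2$ are defining functions for $\Sigma_3$, and $\{a_1,a_2\}$ is subordinate.

**Reduction to a symmetric system.** Put
$$\kappa=\frac2{m+2}\le\frac13,\qquad\nu=\langle\xi\rangle^{-\kappa},\qquad r=(|x|^2+\nu^2)^{1/2},\qquad M=r^{m/2}\langle\xi\rangle.$$
Write $|\sigma_3|y_3^2=\sum_{|\alpha|=m}x^\alpha g_\alpha$, and set
$$b=\Big(\sum_\alpha x^\alpha g_\alpha^\sharp+\nu^m\langle\xi\rangle^2\Big)^{1/2}.$$
For large $|\xi|$, the symbol $b$ is elliptic in $S(M)$, with $\partial_xb\in S(M/r)$ and $\partial_\xi b\in S(M/\langle\xi\rangle)$. Moreover,
$$1+\nu^m\langle\xi\rangle^2+r^{m-1}\langle\xi\rangle\le CM/r.\tag{14}$$

Let $A_j=\operatorname{Op}(a_j)$ and $B=b^{\rm w}$. Write $\equiv$ for equality modulo negligible terms and operators $R_1A_1+R_2A_2+R_3B$, where the $R_j$ have symbols in $S(1/r)$.

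By ellipticity of $B$, every operator with symbol in $S(M/r)$ is $\equiv0$. By the derivative bounds for $b$, this applies to $B^2-(b^2)^{\rm w}$ and to $[A_j,B]$. Together with (11) and (14), this gives
$$\pm\operatorname{Op}(e)Q^\sharp\equiv A_1A_2-B^2,\qquad[A_1,A_2]\equiv0,\qquad[A_j,B]\equiv0.$$
Hence $\Psi=(A_2\psi',A_1\psi',B\psi')$ satisfies, up to negligible terms,
$$(T+E)^{\rm w}\Psi=\pm(f,f,0),\qquad T=\begin{pmatrix}a_1^\sharp&0&-b\\0&a_2^\sharp&-b\\-b&-b&a_1^\sharp+a_2^\sharp\end{pmatrix}.\tag{15}$$
Here $E\in S(1/r)$ is independent of $n$.

**The weight.** Take $t=x_1\pm x_2$, with the sign of $a_2$. Then $\{T,t\}\ge1/4$ for small $U$ and large $|\xi|$. Put
$$\tau=(t^2+\nu^2)^{1/2}\le2r,\qquad W=(t+\tau)^{-N'}w.$$
We have $\log(t+\tau)=\log\nu+\operatorname{arsinh}(t/\nu)$. Its $t$-derivative is $1/\tau$, and its $\xi$-derivatives lie in $S^{-1}$. So $W$ is a weight, $W\in S(W)$, and over $2U$
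$$w\lesssim W\lesssim w\langle\xi\rangle^{N'}.$$

Since $|\partial_xT|\le C\langle\xi\rangle$,
$$-\{T,\log W\}-|E|\ \ge\ \frac{N'}{4\tau}-C(N'+n)-\frac Cr\ \ge\ 1.\tag{16}$$
The last inequality holds if $N_0$ is large, $U$ is small and $|\xi|$ is large. These choices do not depend on $n$, because $n\le500N'$.

Put $\Phi=W^{\rm w}\Psi$. The symbols $E$ and $\{T,\log W\}$ have order $1/3$, and $1/3-\rho=-7/30$. Applying $W^{\rm w}$ to (15) therefore gives
$$(T+E+i\{T,\log W\}+E')^{\rm w}\Phi=\pm W^{\rm w}(f,f,0),\qquad E'\in S^{-7/30},$$
up to negligible terms. Pair with $\Phi$ and take the imaginary part. By (12), (16) and Gårding's inequality,
$$\|\Phi\|\lesssim\mathcal E+\|\Phi\|_{-7/60}.$$
The last term is absorbed by interpolation, since $\|\Phi\|_{-N'-1}\lesssim\|\phi\|$.

Finally, $W^{\rm w}B$ is elliptic with weight $WM\gtrsim w\langle\xi\rangle^\kappa$. Hence $\|w\psi'\|_\kappa\lesssim\mathcal E$. This proves (10) in case (B), and completes the proof of Proposition 4. ∎

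## 5. Solving the linearized equation

From now on $k$ is a large multiple of $100$. Put
$$\Lambda=\langle D/\theta\rangle^{4k},\qquad\|f\|_{[a]}=\|\Lambda f\|_a\asymp\|f\|_a+\theta^{-4k}\|f\|_{a+4k}.$$

**Proposition 6.** *There are a ball $U'$ about $0$ and numbers $\eta,k_0,k_1$ with the following property. For each $k\ge k_1$ and $R_*>0$ there is a constant $C$ such that, if $\theta\ge C$, $u$ is admissible and $\|u\|_{[k/2]}\le R_*$, then for every $h\in H^{4k}$ the equation $\gamma'(u)V=h$ has a solution on $U'$ with*
$$\|V\|_{[-k/20]}\le C\|h\|_{[0]}.$$

*Proof.* First take $d=s=0$ in Proposition 4, and let $N_1$ be the corresponding value of $N$. For large $k_0$, (6) allows us to replace $Q^\sharp$ by $Q$. For functions supported in a ball, $\|\psi\|\le o(1)\|\psi\|_\kappa$ as the radius tends to zero. After shrinking $U$ for the last time, we therefore have
$$\|\psi\|\le C\|Q\psi\|_{N_1}.\tag{17}$$
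Fix $d=N_1+3$ and a ball $U'\Subset U$. By density, (17) holds for all $\psi\in H^d$ supported in $\overline{U'}$.

Now take $s=4k$. Then $N=4k/250+O(1)$, so $N+d+2\le k/25$ for large $k$. By Moser's composition estimate, all coefficients in (4) and Lemma 3 are bounded in $\|\cdot\|_{[k/2-6]}$ in terms of $k$ and $R_*$.

By Peetre's inequality, these coefficients are uniformly bounded multipliers for the norms $\|\Lambda^{\pm1}\cdot\|_a$ with $|a|\le k/4$. The integrals in (6) are bounded as well. So (7) holds with $Q$ in place of $Q^\sharp$.

We claim that, for large $\theta$,
$$\|w\psi\|\le C\|wQ\psi\|_N\qquad\text{for all }\psi\in C_c^\infty(U').\tag{18}$$
Otherwise there are $\theta_j\to\infty$, maps $u_j$ as in the statement, and functions $\psi_j$ with
$$\|w_j\psi_j\|=1,\qquad\|w_jQ_j\psi_j\|_N\to0.$$

The $\psi_j$ are bounded in $H^{-s}$ and supported in $\overline{U'}$. Along a subsequence, their Fourier transforms converge locally uniformly to that of a distribution $\psi$ supported in $\overline{U'}$. By (7), $\|w_j\psi_j\|_\kappa$ is bounded. Since $w_j\to\langle\xi\rangle^d$ locally uniformly, it follows that $w_j\psi_j\to\langle D\rangle^d\psi$ in $L^2$. In particular $\|\psi\|_d=1$.

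We may also assume that the coefficients of $Q_j$ converge in $C^d$ to those of an operator $Q_\infty$. For a test function $\varphi$, the norms $\|Q_j^*\varphi\|_{[0]}$ are bounded, so
$$w_j^{-1}Q_j^*\varphi\to\langle D\rangle^{-d}Q_\infty^*\varphi\quad\text{in }L^2.$$
Pairing the two limits gives $Q_\infty\psi=0$. Then (17) gives $\|\psi\|\le C\|Q_j\psi\|_{N_1}\to0$, a contradiction. This proves (18).

Since $Q=\mathcal CL^*$, (18) implies
$$\|\Lambda^{-1}\psi\|\le C\|\Lambda^{-1}L^*\psi\|_{k/25}.$$
By the Hahn–Banach theorem, $Lv=f$ has a solution on $U'$ with $\|v\|_{[-k/25]}\le C\|f\|_{[0]}$. Take its real part and recover $V$ from (4). This costs one more derivative, and $k/25+1\le k/20$. ∎

## 6. Proof of the theorem

Let $\vartheta$ be a cutoff equal to $1$ near $0$, and put
$$g_\delta=\gamma(u_0)+\vartheta(x/\delta)\,(g-\gamma(u_0)).$$
Then $g_\delta=g$ near $0$. By Lemma 2, $g_\delta\to\gamma(u_0)$ in $C^\infty$ as $\delta\to0$. It suffices to solve $\gamma(u)=g_\delta$ on $U'$ for one small $\delta$. All constants below are uniform for small $\delta$.

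Increase $k_1$ so that $k_1\ge\max\{1000,\ 20(m+3),\ 2k_0+4\}$.

**Lemma 7.** *Let $k\ge k_1$ and $R_*>0$, and let $\theta$ be sufficiently large in terms of $k$ and $R_*$. Suppose that $u=u_0+v$ satisfies*
$$\operatorname{supp}\hat v\subset\{|\xi|\le\theta\},\quad\|v\|_{C^{k_0}}\le\eta/2,\quad\|v\|_{k/2}\le R_*,\quad\|g_\delta-\gamma(u)\|_{L^2(U')}\le\theta^{-k}.$$
*Put $\theta'=\theta^{3/2}$. Then there is a real $V'$, with Fourier support in $\{|\xi|\le\theta'\}$, such that*
$$\|V'\|_{(k+100)/2}\le\theta^{-1},\qquad\|g_\delta-\gamma(u+V')\|_{L^2(U')}\le(\theta')^{-(k+100)}.$$

*Proof.* The error $h=g_\delta-\gamma(u)$ satisfies $\|h\|_{H^j(U')}\le C_j\theta^j$ for all $j$. Interpolating between the $L^2$ bound and the case $j=400k$ gives
$$\|h\|_{H^j(U')}\lesssim\theta^{j-0.99k}\qquad(0\le j\le4k).$$
A Sobolev extension of $h|_{U'}$ therefore satisfies $\|h\|_{[0]}\lesssim\theta^{-0.99k}$. Also, the $(m+1)$-jet of $h$ at $0$ is $O(\theta^{-0.9k})$.

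By the submersion statement in Lemma 2, there is a polynomial $\pi$ of degree at most $m+2$, with coefficients $O(\theta^{-0.9k})$, such that $\tilde u=u+\vartheta\pi$ is admissible. The Fourier support of $v$ gives $\|\tilde u\|_{[k/2]}\lesssim1$.

Proposition 6 yields $V$ with $\gamma'(\tilde u)V=h$ on $U'$ and $\|V\|_{[-k/20]}\lesssim\theta^{-0.99k}$. Hence
$$\|V\|_j\lesssim\theta^{j-0.9k}\qquad(0\le j\le3k).$$
Let $V'$ be the Fourier truncation of $V$ to $|\xi|\le\theta'$. The first claimed bound follows, and
$$\|V-V'\|_1\lesssim(\theta')^{1-3k}\theta^{2.1k}=\theta^{1.5-2.4k}.$$

Since $\gamma$ is quadratic, on $U'$ we have
$$g_\delta-\gamma(u+V')=\gamma'(\tilde u)(V-V')+\gamma'(\tilde u-u)V'-\gamma(V').$$
The $L^2$ norm of the right side is $O(\theta^{4-1.8k})$. For large $\theta$ this is at most $\theta^{-1.5(k+100)}$. ∎

Choose $\theta_0$ large and put $\theta_{j+1}=\theta_j^{3/2}$, so that $\sum_j\theta_j^{-1}$ is as small as we like. Then choose $\delta$ so small that $v=0$ satisfies the hypotheses of Lemma 7 with $k=k_1$, $R_*=1$ and $\theta=\theta_0$. Apply the lemma repeatedly. The bounds on $v$ persist because the sum of the increments is small.

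We raise $k$ during the iteration as follows. From the moment a value of $k$ is first used, every later increment has $H^{(k+100)/2}$ norm at most $\theta_j^{-1}$. So all later iterates obey one fixed bound $R_*'$ in that space. After finitely many steps, $\theta_j$ exceeds the threshold of Lemma 7 for $(k+100,R_*')$. The error bound required at level $k+100$ already holds, so we then replace $k$ by $k+100$.

Thus $k\to\infty$, and the iterates converge in every Sobolev space. The limit $u$ is smooth and satisfies $\gamma(u)=g_\delta$ on $U'$. Near $0$ it is an isometric immersion of $g$, and hence an embedding on a smaller neighbourhood. ∎
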